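# Screened reduced equation and error bounds for a binary Bose-Einstein condensate in mixed dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cigar-shaped Bose-Einstein condensate of transverse length $\varepsilon$ that is immersed in a three-dimensional (3D) condensate or crosses a disk-shaped one at right angles. Young-S., Salasnich, and Adhikari proposed reduced binary equations for these systems and tested them numerically. We prove that their cubic equations reproduce the 3D Gross-Pitaevskii dynamics with error $\varepsilon^{1/2-o(1)}$, uniformly in the interspecies coupling up to a threshold independent of $\varepsilon$. We then replace the coupled integro-differential system by a local one-dimensional equation with a logarithmically screened coupling, and bound its error for ground states and dynamics. Two consequences follow for the 3D system. At fixed couplings the condensates decouple as $\varepsilon\to0$. At population ratios of order $\ln(1/\varepsilon)$ the cigar-disk ground state jumps from a punctured disk to a cut cigar.

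## I. INTRODUCTION

A dilute Bose-Einstein condensate (BEC) in a strongly anisotropic trap is usually modeled by reducing the 3D Gross-Pitaevskii equation (GPE) to one dimension (1D) or two (2D). Cubic and nonpolynomial reductions are both in wide use [1,2]. For one component the strong-confinement limit has been proved under various hypotheses [3,4], and reductions are also known for several components squeezed in the same directions [5].

Species-selective traps allow the components of a mixture to have different dimensions [6]. For this situation Young-S., Salasnich, and Adhikari [7] derived a binary nonlinear Schrödinger equation (BNLSE) and a nonpolynomial refinement from Gaussian trial functions. They compared both with the 3D GPE numerically at one trap anisotropy. We know of no error bound for these equations. The single-component proofs do not carry over, because the cigar shrinks to a set of codimension two. The energy does not control the density of the second species on such a set.

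Here we treat the two geometries that Ref. [7] developed furthest, 1D-3D and perpendicular 1D-2D. We bound the dynamical error of the BNLSE by a power of the confinement length. We also eliminate the response of the second species, which leaves a closed equation for the cigar with a saturable coupling. We prove error bounds for this equation against the 3D GPE.

The mechanism has linear precedents. Logarithmic renormalization is familiar from planar point interactions [8]. A coupling and a capacity combine in series in the homogenization of Robin problems [9]. Nonlinear point interactions have been derived from regularized equations in 3D [10] and analyzed in 2D [11], with a prescribed nonlinearity. In our problem the singular potential is itself a dynamical field, and the screening may be arbitrarily strong.

Section II sets up the GPE and the BNLSE. Section III introduces the screened equation and states the results. Section IV proves them, first for stationary states and then for dynamics. Section V gives a summary.

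## II. THEORETICAL FORMULATION

We set $\hbar=m_2=1$ and $m=m_1/m_2$, and measure lengths in units of the radial oscillator length of species 2, which we call the host. The wave functions are normalized to one, and $\|\cdot\|$ is the $L^2$ norm. Up to constant energy shifts, the binary GPE is

$$i\partial_t\psi_1=H_1\psi_1+2\pi\varepsilon^2\beta_1|\psi_1|^2\psi_1+\kappa|\psi_2|^2\psi_1,\tag{1}$$

$$i\partial_t\psi_2=H\psi_2+G(\psi_2)+g|\psi_1|^2\psi_2,\tag{2}$$

where $G(\psi)=b|\psi|^2\psi$, $b=\sqrt{2\pi}\,\lambda\beta_2$, and

$$H_1=\frac1{2m}\Big(-\Delta_\rho+\frac{\rho^2}{\varepsilon^4}-\frac2{\varepsilon^2}\Big)+h,\qquad h=-\frac{\partial_z^2}{2m}+V(z),$$

$$H=H_\rho+H_z,\qquad H_\rho=\frac{-\Delta_\rho+\rho^2}2,\qquad H_z=\frac12\Big(-\partial_z^2+\frac{z^2}{\lambda^4}-\frac1{\lambda^2}\Big).$$

The potential $V\ge0$ is smooth, with bounded derivatives of order two and higher. The constants $\beta_1,\beta_2\ge0$ are fixed. The interspecies couplings are $g=N_1g_{12}>0$ and $\kappa=N_2g_{12}=\nu g$, where $\nu=N_2/N_1$. The conserved energy is

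$$\mathcal E=E_1[\psi_1]+\nu E_2[\psi_2]+\kappa\|\psi_1\psi_2\|^2,$$

$$E_1=\langle\psi_1,H_1\psi_1\rangle+\pi\varepsilon^2\beta_1\!\int|\psi_1|^4,\qquad E_2=\langle\psi_2,H\psi_2\rangle+\frac b2\!\int|\psi_2|^4 .$$

Let $\chi=(\pi\varepsilon^2)^{-1/2}e^{-\rho^2/2\varepsilon^2}$ and $\xi=(\pi\lambda^2)^{-1/4}e^{-z^2/2\lambda^2}$. Fix a constant $K\geq1$. The two geometries are:

* **1D-3D:** $\lambda=1$, and $P$ is the identity.
* **Perpendicular 1D-2D:** $0<\lambda\le K\varepsilon$, and $P$ is the projector onto $\xi$ in the variable $z$.

Restricting the action to $\psi_1=f(z,t)\chi$ and $\psi_2=\psi=P\psi$ gives the BNLSE of Ref. [7] in both cases:

$$i\partial_tf=hf+\beta_1|f|^2f+\kappa f\!\int\chi^2|\psi|^2d^2\rho,\tag{3}$$

$$i\partial_t\psi=H\psi+P\big[G(\psi)+g|f|^2\chi^2\psi\big].\tag{4}$$

For fixed $\varepsilon$ and $\lambda$, the standard defocusing theory [12,13] gives global solutions of both systems in the energy space, conserving the norms and $\mathcal E$. We do not assume axial symmetry of the solutions.

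## III. DIMENSIONAL REDUCTION BEYOND THE BNLSE: THE SCREENED EQUATION

Define

$$L=\ln\frac1\varepsilon,\qquad\gamma=\frac{gL}\pi,\qquad\delta=\frac g{1+\gamma}\le\frac\pi L,\qquad\ell=\ln(e+\gamma).$$

Let $\Phi=P\Phi$ describe the host in the absence of the cigar:

$$i\partial_t\Phi=H\Phi+PG(\Phi),\qquad a(z,t)=\Phi(\rho=0,z,t),\qquad n=|a|^2.\tag{5}$$

Heuristically, the planar Green function averaged over the cigar equals $L/\pi$. The host amplitude $a'$ on the cigar should therefore obey $a'=a-\gamma|f|^2a'$. This suggests the **screened equation**

$$i\partial_tf_s=hf_s+\beta_1|f_s|^2f_s+\frac{\kappa\,n(z,t)}{(1+\gamma|f_s|^2)^2}\,f_s,\tag{6}$$

with energy

$$\mathcal F[f]=\langle f,hf\rangle+\int\Big(\frac{\beta_1}2|f|^4+\frac{\kappa n|f|^2}{1+\gamma|f|^2}\Big)dz.$$

Equation (6) is local, and Eq. (5) is solved independently of it. In physical units, $\gamma|f|^2=2(m_2/m_R)a_{12}n_1L$. Here $m_R$ is the reduced mass, $a_{12}$ the interspecies scattering length, and $n_1$ the line density of the cigar.

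From now on $\varepsilon$ is sufficiently small. The constants $C$, and those implied by $\lesssim$, depend only on $K,m,V,\beta_1,\beta_2$ and the time horizon $T$. We write $\|v\|_X^2=\langle v,Hv\rangle$ and

$$\tilde f=\int\chi\psi_1\,d^2\rho,\qquad u=\psi_1-\tilde f\chi.$$

### A. Stationary states

Here we assume that $V(z)\to\infty$ as $|z|\to\infty$. Let $\varphi>0$ be the normalized minimizer of $E_2$ on the range of $P$, and take $n=\varphi(0,z)^2$. All minima are over normalized functions.

**Theorem 1.** *In both geometries, for $0<g\le K$ and $1\le\nu\le KL$,*

$$\big|\min\mathcal E-\nu E_2[\varphi]-\min\mathcal F\big|\le C\nu\,\frac{\ln L}{L^2}.\tag{7}$$

*For a 3D ground state, $\tilde f/\|\tilde f\|$ minimizes $\mathcal F$ up to an error of the same order.*

The interaction term of $\mathcal F$ saturates at $(\pi\nu/L)\int n\,dz$. The error in (7) is smaller than this by a factor of order $(\ln L)/L$.

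Let $e_0=\min E_1[f\chi]$. Let $e_c>e_0$ be the same minimum under the constraint $f(0)=0$.

**Corollary 1.** *In the 1D-2D geometry, fix any $g>0$ and let $\varepsilon\to0$ with $(\pi\nu/L)\int n\,dz\to\Lambda\in(0,\infty)$. Then*

$$\min\mathcal E-\nu E_2[\varphi]\to\min\{e_0+\Lambda,\ e_c\}.$$

*If $\Lambda<e_c-e_0$, the ground-state profile $|\tilde f|$ converges to that of the isolated cigar. If $\Lambda>e_c-e_0$, then $\tilde f(0)\to0$.*

In both cases $\|\psi_1\psi_2\|^2\lesssim1/\kappa\to0$. Thus the disk is punctured in the first case, and the cigar is cut in the second. For $\beta_1=\beta_2=0$ and harmonic $V$, the transition lies asymptotically at

$$\frac{N_2}{N_1}=\frac{\omega_{1z}}{\omega_{2\rho}}\ln\frac1\varepsilon ,$$

independently of $a_{12}$.

### B. Dynamics

We assume that the initial data satisfy, for some $\Phi_0=P\Phi_0$,

$$E_1[\psi_1(0)]\le K,\qquad\|H\Phi_0\|\le K,\qquad\|\psi_2(0)-\Phi_0\|+\|\psi_2(0)-\Phi_0\|_X^2\le K\delta.\tag{8}$$

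This includes condensates prepared independently, with $\psi_2(0)=\Phi_0$. The host need not be stationary. The reduced equations start from $f(0)=f_s(0)=\tilde f(0)$, $\psi(0)=P\psi_2(0)$, and $\Phi(0)=\Phi_0$.

**Theorem 2.** *There is $g_0>0$, independent of $\varepsilon$, with the following property. In both geometries, if $\nu\ge1$, $\kappa\le K$, $0<g\le g_0$, and (8) holds, then for $0\le t\le T$*

$$\|\psi_1-f\chi\|+\|\psi_2-\psi\|\le\varepsilon^{1/2}e^{C(\ln L)^2},\tag{9}$$

$$\|\psi_1-f_s\chi\|+\|\psi_2-\Phi\|\le C\delta\,\ell^{3/2}+\varepsilon^{1/2}e^{C(\ln L)^2}.\tag{10}$$

The bound (9) is $\varepsilon^{1/2-o(1)}$. The bound (10) is $O\big((\ln L)^{3/2}/L\big)$, uniformly from weak screening ($\gamma\to0$) to strong screening ($\gamma\to\infty$). The condition $g\le g_0$ asks that $a_{12}n_1$ stay below a fixed constant.

**Corollary 2.** *Under these hypotheses, fix $g$ and $\kappa$, for instance with $N_1=N_2$. As $\varepsilon\to0$, both condensates follow their uncoupled equations on $[0,T]$ with error $O(L^{-1/2})$.*

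## IV. ERROR ESTIMATES

### A. Basic inequalities

Let $\|\cdot\|_{p,r}$ be the norm of $L^p(\mathbb R^2_\rho;L^r(\mathbb R_z))$. We have $\|\nabla_\rho v\|+\lambda\|\partial_zv\|\lesssim\|v\|_X$. The Sobolev inequalities and $\sup_z|v|^2\le2\|v\|_{L^2_z}\|\partial_zv\|_{L^2_z}$ then give, for $p\geq2$,

$$\|v\|_{p,2}\lesssim\sqrt p\,\|v\|_X,\qquad\lambda\|v\|_{8/3,\infty}^2\lesssim\|v\|_X^2,\qquad\lambda\|v\|_{L^6}^3\lesssim\|v\|_X^3.\tag{11}$$

Hence, on bounded sets of $X$,

$$\|G(v)\|\lesssim1,\qquad\|G(v)-G(v')\|_{8/7,2}\lesssim\|v-v'\|_{8,2},\qquad\|(1-P)v\|\lesssim\varepsilon.\tag{12}$$

The last bound comes from the gap of $H_z$.

For $a=v(0,\cdot)$, the Cauchy-Schwarz inequality in transverse momentum gives

$$\|v\|_{\infty,2}^2\lesssim\|v\|\,\|Hv\|,\qquad\|\chi(v-a)\|\lesssim\varepsilon^{1/2}\|Hv\|,\qquad\|H_z^{1/2}a\|\lesssim\|Hv\|.\tag{13}$$

The third bound follows by applying the first to each eigenmode of $H_z$.

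The transverse gap of $H_1$ is $1/(m\varepsilon^2)$. With the Gagliardo-Nirenberg inequality this yields, for $2\le p\le8/3$,

$$\varepsilon^{-2}\|u\|^2+\|\nabla u\|^2+\langle\tilde f,h\tilde f\rangle\lesssim E_1[\psi_1],\qquad\|u\|_{p,\infty}^2\lesssim\varepsilon^{4/p-1}E_1[\psi_1].\tag{14}$$

Now take $1/p=1/2-1/L$ in Hölder's inequality and use $\varepsilon^{-1/L}=e$. If $E_1[\psi_1]\lesssim1$, we obtain

$$\|\chi v\|+\varepsilon^{-1/2}\|uv\|\lesssim\|v\|_{L,2}\lesssim\sqrt L\,\|v\|_X.\tag{15}$$

### B. Stationary states

*Proof of Theorem 1.* The function $\varphi$ solves $H\varphi+PG(\varphi)=\mu\varphi$. Put $a=\varphi(0,\cdot)$ and $W=H+b\varphi^2-\mu$. The quantities $\mu$, $\|H\varphi\|$, and $\sup b\varphi^2$ are bounded uniformly. On the range of $P$, the operator $PWP$ is a fixed 3D or 2D Schrödinger operator. It has ground state $\varphi$, lowest eigenvalue zero, and a spectral gap. For normalized $\psi_2$,

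$$\mathcal D:=E_2[\psi_2]-E_2[\varphi]=\langle\psi_2,W\psi_2\rangle+\frac b2\int(|\psi_2|^2-\varphi^2)^2.\tag{16}$$

Since $\kappa/\gamma=\pi\nu/L$, we also have $\min\mathcal F\le e_0+C\nu/L\lesssim1$.

*Upper bound.* Let $f\ge0$ minimize $\mathcal F$. Put $\theta=\gamma F/(1+\gamma F)$, with $F=f(z)^2$ in the 1D-3D geometry and $F=f(0)^2$ in the 1D-2D geometry. Let $\zeta(\rho)$ equal 1 for $\rho\le\varepsilon L$, vanish for $\rho\ge L^{-2}$, and be linear in $\ln\rho$ between these radii. Then

$$\tfrac12\|\nabla\zeta\|^2=\frac\pi{L-3\ln L},\qquad\|\zeta\|^2\lesssim L^{-4}.$$

Take $\psi_1=f\chi$ and $\psi_2=c(\varphi+w)$, where $w=-\theta a\zeta$ and $c=1+O(L^{-2})$ normalizes $\psi_2$.

Because $w=Pw$, we have $\langle\psi_2,W\psi_2\rangle=c^2\langle w,Ww\rangle$. In the 1D-3D geometry $|\theta'|\lesssim\sqrt\gamma\,|f'|$, so $\langle w,H_zw\rangle\lesssim L^{-3}$. In the 1D-2D geometry this term vanishes. The potential terms and the last term of (16) are $O(L^{-4})$. Using (13) for the overlap, we find

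$$\mathcal D\le\frac\pi L\int\theta^2n\,dz+C\frac{\ln L}{L^2},\qquad\|\psi_1\psi_2\|^2\le c^2\!\int f^2(1-\theta)^2n\,dz+C\varepsilon^{1/2}.$$

Now use the identity

$$\frac{\pi\nu}L\theta^2+\kappa F(1-\theta)^2=\frac{\kappa F}{1+\gamma F}.$$

In the 1D-2D geometry, interchanging $f(z)^2$ and $f(0)^2$ costs $O(\kappa\lambda^{1/2})$, since $f\in H^1$. This proves the upper bound.

*Lower bound.* Take a minimizer with $\psi_1,\psi_2\ge0$, and put $w=\psi_2-\varphi$. The upper bound implies $\|\psi_2\|_X\lesssim1$. Define

$$W_0=PWP+(1-P)H(1-P).$$

This operator annihilates $\varphi$ and has a uniform gap. By (12) and (16),

$$\mathcal D\ge\langle w,W_0w\rangle-C\varepsilon.$$

It follows that $E_1[\psi_1]\lesssim1$. The quadratic part of $E_1$ separates into contributions from $\tilde f\chi$ and $u$. Convexity of the quartic part and (14) therefore give $E_1[\psi_1]\ge E_1[\tilde f\chi]-C\varepsilon\geq e_0-C\varepsilon$. Comparing again with the upper bound gives $\mathcal D\lesssim1/L$.

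Since $\langle\varphi,\psi_2\rangle\ge0$, the gap gives $\|w\|^2\lesssim\langle w,W_0w\rangle\lesssim1/L$. Put $W_1=W_0+|\varphi\rangle\langle\varphi|$. As $\langle\varphi,w\rangle=-\|w\|^2/2$, we obtain

$$\mathcal D\ge\langle w,W_1w\rangle-C/L^2.$$

The operators $W_1^{-1}$ and $W_1-H$ are uniformly bounded. With $R=(H+1)^{-1}$, two applications of the resolvent identity give $W_1^{-1}\le R+CR^2$. Let $\Gamma v=\int\chi^2v\,d^2\rho$. By (13), $\|\Gamma R\|\lesssim1$. Also $R\le(1-\Delta_\rho/2)^{-1}$, so

$$\Gamma W_1^{-1}\Gamma^*\le\frac1{2\pi}\int_0^\infty\frac{e^{-\varepsilon^2x/2}}{x+2}\,dx+C\le\frac{L'}\pi,\qquad L'=L+C.$$

Thus $\mathcal D\ge(\pi/L')\|\Gamma w\|^2-C/L^2$.

By (15) and Jensen's inequality,

$$\|\psi_1\psi_2\|^2\ge\int\tilde f^2(\Gamma\varphi+\Gamma w)^2dz-CL\varepsilon^{1/2}.$$

Minimizing pointwise over $\Gamma w$ yields

$$\nu\mathcal D+\kappa\|\psi_1\psi_2\|^2\ge\int\frac{\kappa\tilde f^2(\Gamma\varphi)^2}{1+gL'\tilde f^2/\pi}\,dz-\frac{C\nu}{L^2}.$$

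Replacing $\Gamma\varphi$ by $a$, using (13), and $L'$ by $L$ costs $O(\nu/L^2)$. Hence $\min\mathcal E-\nu E_2[\varphi]\ge\mathcal F[\tilde f]-C\nu/L^2$. Since $\|\tilde f\|^2=1-O(\varepsilon^2)$, both assertions follow. ∎

*Proof of Corollary 1.* Uniformly on bounded sets of $H^1$,

$$\mathcal F[f]=E_1[f\chi]+\Lambda\frac{\gamma|f(0)|^2}{1+\gamma|f(0)|^2}+o(1),\qquad\gamma\to\infty.$$

The minimizers defining $e_0$ and $e_c$ give the upper bound. Along a subsequence, $\tilde f$ converges weakly in $H^1$, strongly in $L^2$, and uniformly to a function $f_\infty$. If $f_\infty(0)\ne0$, then $\liminf\mathcal F[\tilde f]\ge E_1[f_\infty\chi]+\Lambda$. Otherwise $\liminf\mathcal F[\tilde f]\ge e_c$. Theorem 1 and uniqueness of the isolated ground state complete the proof. ∎

### C. Dynamics

#### 1. Linear response of the host

On an interval $I=[t_0,t_0+\tau]$ with $\tau\le1$, let $\|\cdot\|_{[p]}$ be the norm of $L^p(I;L^2(\mathbb R^3))$. We also use

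$$Y=L^\infty_tL^2\cap L^{8/3}_tL^8_\rho L^2_z,\qquad Y'=L^1_tL^2+L^{8/5}_tL^{8/7}_\rho L^2_z,$$

$$Z=L^\infty_tL^2_z\cap L^4_tL^\infty_z,\qquad Z'=L^{4/3}_tL^1_z .$$

The Strichartz estimates [13,14] bound the $Z$ norm of a solution of $i\partial_tf=hf+S$ by $C(\|f(t_0)\|+\|S\|_{Z'})$. The corresponding estimate for $H$ holds with $Y$ and $Y'$. It is uniform in $\lambda$, because $e^{-itH_z}$ is unitary and commutes with $H_\rho$.

Define the response operator

$$(BD)(t)=i\int_{t_0}^t\chi\,e^{-i(t-s)H}\chi D(s)\,ds .$$

Let $\Pi$ be the projector onto $\chi$ in $L^2(\mathbb R^2)$. Let $k(s)=1/(2\pi s)$ on $[\varepsilon^2,1]$ and $k=0$ elsewhere, so that $\int k=L/\pi$.

**Lemma 1.** *As operators on $L^2(I;L^2)$,*

$$(BD)(t)=\Pi\int_0^{t-t_0}k(s)e^{-isH_z}D(t-s)\,ds+(B_1D)(t),\qquad B=A+B_2,\tag{17}$$

*where $0\le A\lesssim L$ and $\|B_1\|+\|B_2\|\lesssim1$. If $i\partial_tw=Hw+S+\chi D$, then*

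$$\|w\|_Y\lesssim\|w(t_0)\|+\|S\|_{Y'}+\|D\|_{[2]},\qquad\|\chi w\|_{[2]}\lesssim\|w(t_0)\|+\|S\|_{Y'}+L\|D\|_{[2]}.\tag{18}$$

*Proof.* By Mehler's formula, $i\chi e^{-isH_\rho}\chi$ has the kernel

$$\frac{\chi(x)\chi(y)}{2\pi\sin s}\exp\Big(i\frac{(|x|^2+|y|^2)\cos s-2x\cdot y}{2\sin s}\Big).$$

For $\varepsilon^2\le s\le1$, it differs from $k(s)\Pi$ by $O(1+\varepsilon^2/s^2)$ in Hilbert-Schmidt norm. For $s<\varepsilon^2$, its operator norm is at most $1/(\pi\varepsilon^2)$. These errors have bounded integrals, which proves the first formula in (17).

After conjugation by $e^{itH_z}$, the main term is a convolution in time, restricted to $I$. Its symbol is $\int_{\varepsilon^2}^1e^{iEs}ds/(2\pi s)$. Uniformly in $E$, the real part lies in $[-C,L/\pi]$ and the imaginary part is bounded. This proves the second formula.

For the map $\mathcal Tv=\chi e^{-i(t-t_0)H}v$ we have $\mathcal T\mathcal T^*=i(B^*-B)$. So $\mathcal T$ is uniformly bounded, which is a smoothing estimate in Kato's sense [15]. The remaining terms in (18) follow from duality, the Strichartz estimates, and the Christ-Kiselev lemma [16]. That lemma states that an integral operator bounded from $L^p_t$ to $L^r_t$, with $p<r$, remains bounded when restricted to $s<t$. ∎

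The operator $gB$ is not small when $\gamma$ is large. The sign of $A$ replaces smallness.

**Lemma 2.** *Let $J(t)$ be operators on $L^2_z$ with $\|J\|\le C_1\lesssim1$ and $gC_1^2\|B_2\|\le1/2$. If $\eta=r-gBJ^*(J\eta+D)$, then*

$$\|J\eta\|_{[2]}+(1+\gamma)^{-1/2}\|\eta\|_{[2]}\lesssim\|r\|_{[2]}+\|D\|_{[2]}.$$

*Proof.* The function $y=J\eta+D$ solves $y+gJBJ^*y=Jr+D$. Pairing with $y$ and taking the real part gives

$$\tfrac12\|y\|_{[2]}^2+g\langle J^*y,AJ^*y\rangle\le\|Jr+D\|_{[2]}\|y\|_{[2]}.$$

This bounds $y$, and hence $J\eta$. To bound $\eta$, use $\|gAJ^*y\|_{[2]}^2\lesssim\gamma\,g\langle J^*y,AJ^*y\rangle$. ∎

Together, the two lemmas show that a solution of

$$i\partial_tw=Hw+g\chi J^*(J\chi w+D)+S+\chi D'$$

satisfies

$$\|w\|_Y+\|J\chi w\|_{[2]}+\frac{\|\chi w\|_{[2]}}{\sqrt{1+\gamma}}\lesssim\|w(t_0)\|+\|S\|_{Y'}+\|D\|_{[2]}+L\|D'\|_{[2]}.\tag{19}$$

#### 2. Energy bounds

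When $\nu$ is large, conservation of $\mathcal E$ alone does not bound the energy of the cigar. We therefore use a relative energy.

**Lemma 3.** *Assume (8), $\nu\ge1$, and $\kappa\le K$. On $[0,T]$, the quantities*

$$E_1[\psi_1],\quad E_1[f\chi],\quad\|\psi_2\|_X,\quad\|\psi\|_X,\quad\|\partial_t\Phi\|,\quad\|H\Phi\|,\quad\kappa\|\chi\psi\|^2/(1+\gamma)$$

*are uniformly bounded.*

*Proof.* We treat the GPE, using as $\Phi$ the solution of (5) with $P$ omitted. The same argument applies to the BNLSE with $P$ retained, because $\partial_t\Phi$ and $\psi-\Phi$ then lie in the range of $P$.

Energy conservation bounds $\|\Phi\|_X$. By (8) and (12), $\|\Phi(s)-\Phi_0\|\lesssim s$. Apply (12) and (18) to $\Phi(t+s)-\Phi(t)$ on short intervals. This bounds $\|\partial_t\Phi\|_Y+\|\chi\partial_t\Phi\|_{[2]}$. Equation (5) then bounds $\|H\Phi\|$.

Put $w=\psi_2-\Phi$ and

$$\mathcal M=\mathcal E-\nu E_2[\Phi]-2\nu\,\mathrm{Re}\langle i\partial_t\Phi,w\rangle.$$

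Convexity of the quartic term gives

$$\mathcal M\ge E_1[\psi_1]+\nu\|w\|_X^2+\kappa\|\psi_1\psi_2\|^2.$$

Initially, $\|\psi_2\|_{L,2}\lesssim1+\sqrt{L\delta}\lesssim1$ and $\nu\|w\|_X^2\lesssim\kappa$. By (11) and (15), $\mathcal M(0)\lesssim1$ and $\mathcal E\lesssim\nu$. The latter bounds $\|\psi_2(t)\|_X$.

The Duhamel formulas for $w$ and $\partial_t\Phi$ have sources in $L^1_tL^2$ at fixed $\varepsilon,\lambda$. They give

$$\frac{d\mathcal M}{dt}=2\nu\,\mathrm{Re}\langle\partial_t\Phi,\,G(\psi_2)-G(\Phi)-G'(\Phi)w\rangle+2\kappa\,\mathrm{Re}\langle\partial_t\Phi,|\psi_1|^2\psi_2\rangle .$$

By the $L^6$ bound in (11), the first term is $O(\nu\|w\|_X^2)$. The second is at most

$$C\mathcal M^{1/2}\big(\|\tilde f\|_\infty\|\chi\partial_t\Phi\|+\|u\|_{8/3,\infty}\|\partial_t\Phi\|_{8,2}\big).$$

Equation (14) and Gronwall's inequality yield $\mathcal M\lesssim1$.

For the BNLSE, (13) and (15) then give $\kappa\|\chi\psi\|^2\lesssim\kappa(1+L/\nu)\lesssim1+\gamma$. ∎

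In particular, $|f|$ and $|\tilde f|$ are bounded by a constant $C_1$ independent of $g$ and $\varepsilon$. We choose $g_0$ so that Lemma 2 applies with this $C_1$.

#### 3. Screening

For the BNLSE solution, define

$$q=\chi\psi,\qquad J=|f|P,\qquad M=J^*J,\qquad\sigma=M(1+\gamma M)^{-1}a,\qquad q_s=\chi(1+\gamma M)^{-1}a.$$

**Lemma 4.** *On $[0,T]$,*

$$\|\psi-\Phi\|_Y+\|f(q-q_s)\|_{[2]}\lesssim\delta\ell+\varepsilon^{1/2},\qquad\|q\|_{[4]}^4\lesssim\ell^2.\tag{20}$$

*Proof.* We first show that $\sigma$ varies slowly. By Lemma 3 and Eq. (3), $f$ is bounded in the form domain of $h$, and $\partial_tf$ is $O(1+\gamma)$ in its dual. Interpolation gives

$$\|f(t)-f(t')\|_\infty\lesssim[(1+\gamma)|t-t'|]^{1/4}.$$

By (13), $\|a(t)-a(t')\|\lesssim|t-t'|^{1/2}$.

Also $\|H_z^{1/2}\sigma\|\lesssim1$. In the 1D-3D geometry this follows from (13) and $f\in H^1$. In the 1D-2D geometry $H_z\sigma=0$. Since $\|\sigma\|\lesssim(1+\gamma)^{-1}$, we obtain

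$$\|\sigma(t)-e^{-isH_z}\sigma(t-s)\|\lesssim\min\big\{(1+\gamma)^{-1},[(1+\gamma)s]^{1/4}\big\}.$$

Integrating against $k(s)$ gives $O(\ell/(1+\gamma))$. The range $s>t-t_0$, absent from (17), contributes at most $C(1+\gamma)^{-1}|\ln(t-t_0)|$, which is square integrable in $t$. Therefore

$$\|(\gamma-gB)\chi\sigma\|_{[2]}\lesssim\delta\ell.\tag{21}$$

Put $w=\psi-\Phi$ and $\eta=q-q_s$. Then

$$i\partial_tw=Hw+P[G(\psi)-G(\Phi)]+g\chi Mq.$$

Let $w_0$ solve the linear equation with the same value at $t_0$ and only the first of these two sources. By (12) and (18),

$$\|w_0\|_Y+\|\chi w_0\|_{[2]}\lesssim\|w(t_0)\|+\tau^{1/4}\|w\|_Y.$$

We have $q=\chi\Phi+\chi w_0-gBMq$, $Mq_s=\chi\sigma$, and $q_s+\gamma\chi\sigma=\chi a$. Consequently,

$$\eta+gBM\eta=\chi(\Phi-a)+\chi w_0+(\gamma-gB)\chi\sigma.$$

Apply Lemma 2, using (13) and (21). Equation (18) also gives $\|w\|_Y\lesssim\|w_0\|_Y+\delta+\|J\eta\|_{[2]}$. For a small fixed $\tau$ we conclude that

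$$\|w\|_Y+\|f\eta\|_{[2]}+(1+\gamma)^{-1/2}\|\eta\|_{[2]}\lesssim\|w(t_0)\|+\delta\ell+\varepsilon^{1/2}.$$

A bounded number of iterations proves the first estimate in (20).

Finally, $\|q_s\|\lesssim1$, and $\|\eta\|_{[\infty]}^2\lesssim L$ by (15). Hence

$$\|\eta\|_{[4]}^4\le\|\eta\|_{[\infty]}^2\|\eta\|_{[2]}^2\lesssim L(1+\gamma)(\delta^2\ell^2+\varepsilon)\lesssim\ell^2,$$

because $L(1+\gamma)\delta^2=gL\delta\le\pi g$. ∎

#### 4. Proof of Theorem 2

*The projected GPE solution nearly solves the BNLSE.* Put $\tilde\psi=P\psi_2$, $v=\psi_2-\tilde\psi$, and $\tilde F=|\tilde f|^2$. Expand

$$|\psi_1|^2\psi_2=\tilde F\chi^2\psi_2+\chi D_0+S_0,\qquad D_0=2\,\mathrm{Re}(\tilde f^*u)\psi_2,\qquad S_0=|u|^2\psi_2.$$

By (11), (14), and (15), at every time

$$\|D_0\|\lesssim(\varepsilon L)^{1/2},\qquad\|S_0\|_{8/7,2}\lesssim\varepsilon^{1/2}.$$

In the 1D-3D geometry $v=0$. In the 1D-2D geometry, $v$ solves an equation of the form covered by (19), with

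$$J=|\tilde f|(1-P),\quad D=0,\quad S=(1-P)[G(\psi_2)+gS_0],\quad D'=g(1-P)[\tilde F\chi\tilde\psi+D_0].$$

Since $\tilde F$ is bounded in $H^1$, we have $\|(1-P)\tilde FP\|\lesssim\lambda^{1/2}$. Also $\|v(t)\|\lesssim\varepsilon$ at every time. On any interval of length $\varepsilon$, (19) therefore bounds $\|v\|_Y+\|\chi v\|_{[2]}$ by $L^C\varepsilon$. We sum over $O(1/\varepsilon)$ such intervals, a device used for Strichartz estimates in Ref. [17]. On $[0,T]$ this gives

$$\|v\|_Y+\|\chi v\|_{[2]}\lesssim L^C\varepsilon^{1/2}.$$

It follows that $(\tilde f,\tilde\psi)$ solves (4) up to a residual $S+\chi D'$, where now

$$S=P[G(\psi_2)-G(\tilde\psi)+gS_0],\qquad D'=gP[\tilde F\chi v+D_0].$$

Both $\|S\|_{Y'}$ and $\|D'\|_{[2]}$ are $O(L^C\varepsilon^{1/2})$.

The residual in (3) has three parts, whose $L^1_z$ norms are bounded by constant multiples of

$$\|\chi\psi_2\|\,\|u\psi_2\|,\qquad(\|\chi\psi_2\|+\|\chi\tilde\psi\|)\|\chi v\|,\qquad\varepsilon^2\!\int\chi\big(\tilde F\chi^2|u|+|u|^3\big)\lesssim\varepsilon.$$

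Its $Z'$ norm is thus also $O(L^C\varepsilon^{1/2})$.

*Stability.* Now put $\phi=\tilde f-f$, $w=\tilde\psi-\psi$, and $\eta=\chi w$. All three vanish initially. Given a small fixed $\tau$, Lemma 4 lets us divide $[0,T]$ into $O(\ell^2)$ intervals of length at most $\tau$ on which $\|q\|_{[4]}\le\tau$. On an initial segment of one such interval, define

$$\mathcal X=\|\phi\|_Z+\|w\|_Y+\|f\eta\|_{[2]}+(1+\gamma)^{-1/2}\|\eta\|_{[2]}.$$

The energy bounds give $\sup_{t,z}|\phi|\lesssim\mathcal X^{1/2}$ and $\|\eta\|_{[\infty]}\lesssim\sqrt L$.

In the host equation we write

$$\tilde F(q+\eta)-|f|^2q=|f|\big(|f|\eta+D\big)+|\phi|^2q+(\tilde F-|f|^2)\eta,$$

where $D=2\,\mathrm{Re}(f^*\phi/|f|)\,q$, with $D=0$ wherever $f=0$. Then

$$\|D\|_{[2]}\le2\|\phi\|_Z\|q\|_{[4]}\le2\tau\mathcal X.$$

The last two terms of the expansion are $O(L^C\mathcal X^{3/2})$ in $\|\cdot\|_{[2]}$. The difference of the $G$ terms is $O(\tau^{1/4}\mathcal X)$ in $Y'$. We apply (19) with $J=|f|P$.

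In the cigar equation, the difference of the coupling terms is

$$\kappa\int\Big[|q|^2\phi+2\,\mathrm{Re}(q^*\eta)f+2\,\mathrm{Re}(q^*\eta)\phi+|\eta|^2\tilde f\Big]d^2\rho.$$

In $Z'$, the first two terms are $O(\tau\mathcal X)$. The last two are $O(L^C\mathcal X^{3/2})$, where we use $\|\eta\|_{[8/3]}^2\le\|\eta\|_{[2]}^{3/2}\|\eta\|_{[\infty]}^{1/2}$. The $\beta_1$ term contributes $O(\tau^{1/2}\mathcal X)$.

For small $\tau$ the terms linear in $\mathcal X$ can be absorbed, leaving

$$\mathcal X\le C\big(\|\phi(t_0)\|+\|w(t_0)\|\big)+L^C\big(\mathcal X^{3/2}+\varepsilon^{1/2}\big).$$

As long as $L^C\mathcal X^{1/2}\le1/2$, each interval multiplies the error by at most a constant. After $O(\ell^2)$ intervals, with $\ell\lesssim\ln L$, the error is at most $\varepsilon^{1/2}e^{C(\ln L)^2}$. This is smaller than every power of $1/L$, so the condition persists by continuity. Since $\|u\|+\|v\|\lesssim\varepsilon$, we have proved (9).

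*The screened equation.* The map $x\mapsto x/(1+\gamma|x|^2)^2$ on $\mathbb C$ has Lipschitz constant at most one for every $\gamma$. Moreover, $n$ is bounded in $L^\infty_tL^1_z$. A contraction argument in $Z$ and conservation of $\|f_s\|$ therefore give a unique solution of (6) on $[0,T]$. The same estimates show that it depends Lipschitz continuously on a $Z'$ source, uniformly in $\gamma$.

In Eq. (3), replacing $q$ by $q_s$ produces a $Z'$ residual of size at most

$$C\|f(q-q_s)\|_{[2]}\big(\|q\|_{[4]}+\|q_s\|_{[4]}\big)\lesssim(\delta\ell+\varepsilon^{1/2})\,\ell^{1/2}.$$

In the 1D-3D geometry, $\int|q_s|^2d^2\rho=n/(1+\gamma|f|^2)^2$ exactly. In the 1D-2D geometry, $|f|^2$ in this formula is replaced by $\int\xi^2|f|^2dz$, a change of $O(\gamma\lambda^{1/2})$ in $L^1_z$. Thus

$$\|f-f_s\|_Z\lesssim\delta\ell^{3/2}+L\varepsilon^{1/2}.$$

Combining this with (9) and (20) proves (10). ∎

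Corollary 2 follows from the same stability estimate. Indeed, $|x|/(1+\gamma|x|^2)^2\le\gamma^{-1/2}$, so the last term of (6) is $O(L^{-1/2})$ in $Z'$ at fixed $g$.

## V. SUMMARY

We have given error bounds for the dimensional reduction of a binary BEC in the 1D-3D and perpendicular 1D-2D geometries. The BNLSE of Ref. [7] approximates the 3D dynamics with error $\varepsilon^{1/2-o(1)}$. With an error that vanishes logarithmically or faster, the coupled system reduces further to the isolated host and the local equation (6). The screening in that equation makes the condensates decouple at fixed couplings. It also produces a discontinuous change of the cigar-disk ground state at $N_2/N_1\sim\ln(1/\varepsilon)$.

These results are asymptotic and concern repulsive interactions within mean-field theory. The dynamical theorem requires $g\le g_0$, while the stationary theorem allows any fixed $g$. We do not claim that the exponent $1/2$ is optimal. The parallel 1D-2D and the 2D-3D geometries, and the nonpolynomial equations of Ref. [7], are not treated here.

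## References

[1] L. Salasnich, A. Parola, and L. Reatto, Phys. Rev. A **65**, 043614 (2002).

[2] A. Muñoz Mateo and V. Delgado, Phys. Rev. A **77**, 013617 (2008).

[3] N. Ben Abdallah, F. Méhats, C. Schmeiser, and R. M. Weishäupl, SIAM J. Math. Anal. **37**, 189 (2005).

[4] W. Bao, L. Le Treust, and F. Méhats, arXiv:1403.2884; F. Méhats and N. Raymond, arXiv:1412.1049.

[5] W. Bao, arXiv:cond-mat/0305309.

[6] G. Lamporesi *et al.*, Phys. Rev. Lett. **104**, 153202 (2010).

[7] L. E. Young-S., L. Salasnich, and S. K. Adhikari, Phys. Rev. A **82**, 053601 (2010); arXiv:1010.0666.

[8] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988).

[9] S. Kaizu, Proc. Japan Acad. Ser. A **61**, 39 (1985); A. Khrabustovskyi and M. Plum, arXiv:2106.10216.

[10] C. Cacciapuoti, D. Finco, D. Noja, and A. Teta, arXiv:1511.06731.

[11] R. Carlone, M. Correggi, and L. Tentarelli, arXiv:1702.03651.

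[12] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[13] D. Fujiwara, Duke Math. J. **47**, 559 (1980).

[14] M. Keel and T. Tao, Amer. J. Math. **120**, 955 (1998).

[15] T. Kato, Math. Ann. **162**, 258 (1966).

[16] M. Christ and A. Kiselev, J. Funct. Anal. **179**, 409 (2001).

[17] N. Burq, P. Gérard, and N. Tzvetkov, Amer. J. Math. **126**, 569 (2004).
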